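\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Optimal strong Haagerup inequalities with operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\sum_k a_k\otimes c_{k_1}\cdots c_{k_d}$, where the $a_k$ are matrices and the $c_j$ are $*$-free $\mathscr R$-diagonal operators. Let $M_0,\dots,M_d$ be the block matrices obtained by cutting the multi-index $k$ in two. We find the optimal form of de la Salle's inequality between the norm of $X$ and the norms of the $M_l$. For the generators of a free group, the best possible bound is $\|X\|^2\le\inf_{t>0}t^{-1}\prod_l(1+t\|M_l\|^2)$. In general, for every real $p>2$, the best bound on $\|X\|_p$ is the $\ell^q$ norm of $(\|M_l\|_p)_l$ with $q=\min(p,2p/(p-2))$, up to a constant independent of $d$. We also compute $\|X\|$ itself up to a universal factor, and we answer a question of de la Salle in the non-holomorphic case. The proofs combine an orthogonal splitting of $X$ with a simultaneous truncation of the $M_l$.
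\end{abstract}
\maketitle

\section*{Introduction}

Let $g_1,g_2,\dots$ be the generators of the free group $F_\infty$, and let $\lambda$ be its left regular representation. Haagerup's inequality \cite{H} states that $\|\sum f(g)\lambda(g)\|\le(d+1)\|f\|_2$ if $f$ is supported on the words of length $d$. It has been refined in two directions. For matrix-valued $f$, Haagerup and Pisier \cite{HP} (when $d=1$) and Buchholz \cite{Bu} replaced the right-hand side by a sum of $d+1$ matrix norms. For scalar $f$ and words containing no inverse, Kemp and Speicher \cite{KS} lowered $d+1$ to $\sqrt{e(d+1)}$, and obtained a bound of the same order for $\mathscr R$-diagonal operators. De la Salle \cite{S} combined the two refinements.

To state his result we fix some notation. Let $(c_j)_{j\in\N}$ be $*$-free $\mathscr R$-diagonal operators in a von Neumann algebra with a faithful normal tracial state $\tau$. We normalize them by $\|c_j\|_2=1$, and we put $K_p=\sup_j\|c_j\|_p$. The main examples are circular operators and the Haar unitaries $c_j=\lambda(g_j)$. For $d\ge1$ and a finitely supported family $(a_k)_{k\in\N^d}$ in $M_n(\C)$, let
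\[
X=\sum_{k\in\N^d}a_k\otimes c_{k_1}\cdots c_{k_d},\qquad
M_l=(a_{(s,t)})_{s\in\N^l,\,t\in\N^{d-l}}\quad(0\le l\le d).
\]
The $p$-norms are taken with respect to $\Tr\otimes\tau$ and $\Tr$.

\begin{thm}[\cite{S}, Theorems 0.3 and 0.4]\label{old}
If the $c_j$ are identically distributed, then
\[
\|X\|\le4^5\sqrt e\,K_\infty^2\Big(\sum_{l=0}^d\|M_l\|^2\Big)^{1/2},
\]
and for every integer $m\ge1$,
\[
\|X\|_{2m}\le4^5e\,K_{2m}^2\sqrt{1+\frac dm}\,\Big(\sum_{l=0}^d\|M_l\|_{2m}^2\Big)^{1/2}.
\]
For circular operators the factors $4^5K_p^2$ can be omitted.
\end{thm}

The scalar inequality has since been extended to quantum groups \cite{Br,Y} and to $q$-circular systems \cite{KM}. Buchholz's inequality has been extended to semicircular systems \cite{P} and to other groups \cite{OS,TY}. As far as we know, Theorem \ref{old} has remained the best holomorphic estimate with operator coefficients.

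Our first result is the exact bound for the free group.

\begin{thm}\label{sharp}
If $c_j=\lambda(g_j)$, or if the $c_j$ are circular, then
\[
\|X\|^2\le\inf_{t>0}\frac1t\prod_{l=0}^d\big(1+t\|M_l\|^2\big)\le\Big(1+\frac1d\Big)^d\sum_{l=0}^d\|M_l\|^2 .
\]
For all $m_0,\dots,m_d>0$, the supremum of $\|X\|^2$ over the families with $\|M_l\|\le m_l$ for all $l$ equals $\inf_{t>0}t^{-1}\prod_l(1+tm_l^2)$. In particular the constant $(1+1/d)^d$ is optimal for every $d$.
\end{thm}

The main theorem covers all real $p\ge2$, and does not assume that the $c_j$ have the same distribution.

\begin{thm}\label{main}
Let $2\le p\le\infty$ and $\frac1q=\max\big(\frac1p,\frac12-\frac1p\big)$. Then
\[
\|X\|_p\le6K_p\Big(\sum_{l=0}^d\|M_l\|_p^q\Big)^{1/q}.
\]
For Haar unitaries and for circular operators, $6K_p$ can be replaced by $4$, and by $1$ if $p\le4$.

Conversely, suppose that $p>2$ and that the $c_j$ are identically distributed. For all $m_0,\dots,m_d>0$, the supremum of $\|X\|_p$ over the families with $\|M_l\|_p\le m_l$ for all $l$ is at least $(\sum_lm_l^q)^{1/q}$.
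\end{thm}

Compared with Theorem \ref{old}, the factor $\sqrt{1+d/m}$ disappears, and the $\ell^2$ norm is replaced by the smaller $\ell^q$ norm. The factor $K_p^2$ becomes $K_p$, which cannot be improved, as $X=c_1$ shows. For the free group the bound is exact when $2<p\le4$.

One special case is implicit in \cite{S}. For circular operators and even $p$, the proof given there bounds $\|X\|_p^p$ by an explicit sum of products of the $\|M_l\|_p$. Estimating this sum more carefully yields the exponent $q$ and, as $p\to\infty$, the circular case of the upper bound in Theorem \ref{sharp}.

The numbers $\|M_l\|$ do not determine $\|X\|$ up to constants independent of $d$. The next theorem gives quantities that do. For $1\le l\le d$ and $j\in\N$, let $M_{l,j}=(a_{(s,j,t)})_{s\in\N^{l-1},\,t\in\N^{d-l}}$ and $\kappa_j=\|c_j\|_4^4-2$. Thus $\kappa_j=0$ for circular operators and $\kappa_j=-1$ for Haar unitaries. Define
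\begin{align*}
R&=\sum_{l=0}^dM_lM_l^*\otimes1+\sum_{l=1}^d\sum_j\kappa_j\,M_{l,j}M_{l,j}^*\otimes e_{jj}\otimes1&&\text{on }\C^n\otimes\ell^2(\N)^{\otimes d},\\
C&=\sum_{l=0}^d1\otimes M_l^*M_l+\sum_{l=1}^d\sum_j\kappa_j\,1\otimes e_{jj}\otimes M_{l,j}^*M_{l,j}&&\text{on }\ell^2(\N)^{\otimes d}\otimes\C^n,
\end{align*}
and $D=\max_{l,j}\|c_j\|\,\|M_{l,j}\|$.

\begin{thm}\label{twosided}
The operators $R$ and $C$ are positive, and
\[
\max\big(\|R\|^{1/2},\|C\|^{1/2},D\big)\le\|X\|\le\|R\|^{1/2}+\|C\|^{1/2}+2D .
\]
For Haar unitaries the term $2D$ can be omitted.
\end{thm}

The operator space spanned by the positive words of length $d$ in $F_\infty$ is therefore described within a factor $2$, whatever $d$ is. For general $c_j$ the theorem gives
\[
\|X\|\le2K_4^2\Big(\sum_l\|M_l\|^2\Big)^{1/2}+2K_\infty\max_l\|M_l\|.
\]
Only the fourth moment enters the term that grows with $d$. The special role of this moment for a single $\mathscr R$-diagonal operator was observed in \cite{HKS}.

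Let us outline the proofs, which use no non-crossing partitions. As in \cite{Bu,RX,KM}, we expand $X$ according to the amount of cancellation it produces in a reduced word. We then cut each term in two, in such a way that the first halves have orthogonal ranges and the second halves have orthogonal supports. This is enough for the operator norm.

For finite $p$ we multiply the coefficient tensor by functions of all the $M_lM_l^*$, taken in a suitable order. The resulting tensor has a controlled operator norm and is close to the original one in $L_4$, so that Marcinkiewicz's argument applies. Simultaneous truncation of nested marginals is known in quantum information theory \cite{DF}, and our $L_2$ error estimate is a form of the quantum union bound \cite{G,OV}. What we add is that one truncation controls the sums of the left and of the right marginals together.

The truncation also applies to non-holomorphic polynomials. For these de la Salle proved the bound $4^5K_p^2(d+1)\max_l\|M_l\|_p$ when $p$ is even or infinite \cite[Theorems 0.5 and 0.6]{S}. He asked whether $(d+1)\max_l$ can be replaced by $\sum_l$. For $p=\infty$ this follows from the method of \cite{Bu,RX}, but for finite $p$ the estimates of \cite{PP,JPX} have constants that grow with $d$. The answer is positive, with room to spare. For $\sigma=(j,\varepsilon)\in\N\times\{1,*\}$ put $c_\sigma=c_j^\varepsilon$, and let $\bar\sigma$ be the index of $c_\sigma^*$.

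\begin{thm}\label{nonhol}
Let $(a_{\sigma_1,\dots,\sigma_d})$ be a finitely supported family of matrices that vanishes whenever $\sigma_{i+1}=\bar\sigma_i$ for some $i$. Form the $M_l$ from it as above. If $2\le p\le\infty$ and $\frac1p+\frac1{p'}=1$, then
\[
\Big\|\sum a_{\sigma_1,\dots,\sigma_d}\otimes c_{\sigma_1}\cdots c_{\sigma_d}\Big\|_p\le6K_p\Big(\sum_{l=0}^d\|M_l\|_p^{p'}\Big)^{1/p'} .
\]
The same holds, with $\sigma=\bar\sigma\in\N$, for free self-adjoint operators $c_j$ with symmetric distributions and $\|c_j\|_2=1$.
\end{thm}

Two questions remain open. We do not know the best constant in Theorem \ref{main} for $4<p<\infty$; for the free group it lies between $1$ and $4$. Nor do we have an analogue of Theorem \ref{twosided} for general finite $p$.

Section 1 contains the splitting of $X$, and Section 2 the $L_p$ inequalities. The theorems are proved in Section 3. We refer to \cite{NS} for free probability. Inner products are linear in the second variable, and tensor products with identity operators are often omitted.

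\section{Splitting of holomorphic polynomials}

\subsection{Definitions and first observation}\label{defs}
An $\mathscr R$-diagonal operator $c$ has the same $*$-distribution as $u|c|$, where $u$ is a Haar unitary free from $|c|$ \cite[Lecture 15]{NS}. We may therefore assume that $c_j=u_jh_j$ with $0\le h_j\in\mathcal B_j=L_\infty(\Omega_j,\mu_j)$. Here $\mu_j$ is a probability measure, and we work in the free product $\mathcal A$ of the $\mathcal B_j$ and the algebras generated by the Haar unitaries $u_j$.

By uniform approximation of $h_j$ we may assume that $\Omega_j$ is a finite set of atoms. We also replace $\N$ by an arbitrarily large finite set $I$, containing the indices that occur in the support of $a$ and one unused index $j_0$.

Let $(\Omega,\mu)$ be the disjoint union of the $(\Omega_j,\mu_j)$, and write $\K=L_2(\Omega,\mu)=\bigoplus_j\K_j$. For $f\in\K_j$ put $c(f)=u_jf$ and $\Pi f=\mathring f=f-\int f\,d\mu_j$. These maps extend linearly to $\K$.

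Truncation will take us out of the class of polynomials in the $c_j$, so we enlarge it. Let $\mathcal H$ be the space of functions $b:\Omega^d\to M_n(\C)$, with $\|b\|^2=\int\Tr(b^*b)$. Define $X(b)$ by linearity from
\[
X(x\otimes f_1\otimes\dots\otimes f_d)=x\otimes c(f_1)\cdots c(f_d).
\]
Put $E_l=\C^n\otimes\K^{\otimes l}$ and $F_l=\K^{\otimes(d-l)}\otimes\C^n$, and let $M_l(b):F_l\to E_l$ be the integral operator with kernel $b$.

For $1\le l\le d$, freezing the $l$-th variable at $\omega\in\Omega$ gives an integral operator $M_{l-\half}(b)(\omega):F_l\to E_{l-1}$. We view this function of $\omega$ as a decomposable operator $M_{l-\half}(b):F_{l-1}\to E_l$. Its $p$-norm is taken with respect to $\int\Tr\,d\mu$, which we also denote by $\Tr$.

The numbers $\alpha\in\{0,\half,1,\dots,d\}$ are called \emph{levels}. For Haar unitaries each $\Omega_j$ is a point, and we then agree to keep only the integer levels. Set
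\[
S_\alpha=M_\alpha(b)M_\alpha(b)^*,\quad S'_\alpha=M_\alpha(b)^*M_\alpha(b),\quad T=\sum_\alpha S_\alpha\otimes1,\quad T'=\sum_\alpha1\otimes S'_\alpha .
\]
Thus $T$ acts on $E_d$ and $T'$ acts on $F_0$.

The polynomial $X$ of the introduction is $X(b)$, where $b=a_k\otimes h_{k_1}\otimes\dots\otimes h_{k_d}$ on $\Omega_{k_1}\times\dots\times\Omega_{k_d}$. We call this $b$ the function \emph{associated with} $a$. Up to the isometry $e_j\mapsto h_j$ we then have $M_l(b)=M_l$, and $M_{l-\half}(b)(\omega)=h_j(\omega)M_{l,j}$ for $\omega\in\Omega_j$. The $M_{l,j}M_{l,j}^*$ are the diagonal blocks of $M_lM_l^*$, so that $\sum_j\|M_{l,j}\|_p^p\le\|M_l\|_p^p$ for $p\geq2$. Hence
\begin{equation}\label{levels}
\|M_l(b)\|_p=\|M_l\|_p,\qquad\|M_{l-\half}(b)\|_p\le K_p\|M_l\|_p\qquad(2\le p\le\infty).
\end{equation}

The space $L=L_2(\mathcal A)$ is spanned by the reduced words in the letters $u_j$, $u_j^*$ and the centered elements of the $\mathcal B_j$. The empty word is denoted by $\hat1$. Let $Q_j^+$ be the projection onto the words that begin with $u_j$. Let $Q_j^-$ be the projection onto those that begin with $u_j^*$ or with a centered element of $\mathcal B_j$. These projections are pairwise orthogonal, and we put $Q^\pm=\sum_jQ_j^\pm$.

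Define four operators $\K\otimes L\to L$ by the following formulas, where $f\in\K_j$:
\begin{align*}
U(f\otimes w)&=u_jf(1-Q_j^-)w,&U_\circ(f\otimes w)&=u_j\mathring fu_j^*(1-Q_j^+)w,\\
V(f\otimes w)&=fu_j^*(1-Q_j^+)w,&V_\circ(f\otimes w)&=\mathring f(1-Q_j^-)w.
\end{align*}
All the products are reduced, so these are partial isometries. Inspection of the first letters of a word gives $UU^*+U_\circ U_\circ^*=Q^+$ and $VV^*+V_\circ V_\circ^*=Q^-$. For Haar unitaries $U_\circ=V_\circ=0$. We write $U_fw=U(f\otimes w)$ and $V_fw=V(f\otimes w)$.

\begin{lemma}\label{letter}
If $f\in\K$ acts on $\K$ by multiplication, then
\begin{equation}\label{four}
c(f)=U_f+V_{\bar f}^*+U_\circ(f\otimes1)V^*+U(f\otimes1)V_\circ^* .
\end{equation}
\end{lemma}
\begin{proof}
Let $f\in\K_j$. On $\ker Q_j^-$ we have $c(f)=U_f$, and the other three terms vanish. The range of $Q_j^-$ is spanned by vectors of two kinds, with $g\in\K_j$. If $Q_j^+w=0$, then
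\[
c(f)\,gu_j^*w=\Big(\int fg\,d\mu_j\Big)w+u_j\Pi(fg)u_j^*w,
\]
which gives the second and third terms. If $Q_j^-w=0$, then $c(f)\,\mathring gw=U(f\mathring g\otimes w)$, which gives the fourth.
\end{proof}

\subsection{The two halves of $X(b)$}
Define the iterates of $U$ and $V$ by
\begin{align*}
U^{(l)}(f_1\otimes\dots\otimes f_l\otimes w)&=U_{f_1}\cdots U_{f_l}w,\\
V^{(l)}(f_1\otimes\dots\otimes f_l\otimes w)&=V_{f_l}\cdots V_{f_1}w .
\end{align*}
Since $Q^-Q^+=0$, these are partial isometries. Let $p_j$ be the projection of $\K$ onto $\K_j$. For $l\ge1$, the initial projection of $U^{(l)}$ is $\sum_jp_j\otimes(1-Q_j^-)$, with $p_j$ acting on the last factor $\K$. That of $V^{(l)}$ is $\sum_jp_j\otimes(1-Q_j^+)$, with $p_j$ acting on the first factor.

In particular $Jy=U^{(d)}(y\otimes\hat1)$ defines an isometry $J:E_d\to\C^n\otimes L$. For $\xi,\eta\in\C^n\otimes L$ put
\[
\eta_l=U^{(l)*}\eta\in E_l\otimes L,\qquad\xi_l=V^{(d-l)*}\xi\in F_l\otimes L .
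\]
Then $\eta_{l+1}=U^*\eta_l$ and $\xi_{l-1}=V^*\xi_l$. Until the end of Section 2 we write $M_\alpha$ for $M_\alpha(b)$. Let
\begin{align*}
\beta(\eta)^2&=\sum_{l=0}^d\|V^{(d-l)}M_l^*\eta_l\|^2+\sum_{l=1}^d\|V_\circ M_{l-\half}^*\eta_l\|^2,\\
\beta'(\xi)^2&=\sum_{l=0}^d\|U^{(l)}M_l\xi_l\|^2+\sum_{l=1}^d\|U_\circ M_{l-\half}\xi_{l-1}\|^2 .
\end{align*}

\begin{lemma}\label{split}
We have $X(b)=A+B$, where
\begin{align*}
A&=\sum_{l=0}^dU^{(l)}(1-Q^+)M_lV^{(d-l)*}+\sum_{l=1}^dU^{(l-1)}U_\circ M_{l-\half}V^{(d-l+1)*},\\
B&=\sum_{l=0}^dU^{(l)}M_lQ^+V^{(d-l)*}+\sum_{l=1}^dU^{(l)}M_{l-\half}V_\circ^*V^{(d-l)*}.
\end{align*}
Moreover $\|A\xi\|\le\beta'(\xi)$ and $\|B^*\eta\|\le\beta(\eta)$. If $\eta\in\ran J$, then $\|X(b)^*\eta\|=\beta(\eta)$.
\end{lemma}
\begin{proof}
In \eqref{four}, every term but the first vanishes on $\ker Q^-$, and every term but the second has its range in $\ran Q^+$. Hence, when we expand $c(f_1)\cdots c(f_d)$, a term other than the first can only be followed by the second. This gives the formula for elementary tensors, and so for all $b$.

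The spaces $\ker Q^+$, $\ran U_\circ$ and $\ran U$ are pairwise orthogonal. Their tensor products with $E_l$ are invariant under the initial projection of $U^{(l)}$. It follows that the terms of $A$ have pairwise orthogonal ranges. So do the terms of $B^*$, by the same argument with $\ran Q^+$, $\ran V_\circ$ and $\ran V$. Since $Q^+$ commutes with the initial projections, both inequalities follow.

Let $\eta=Jy$. Then $\eta_d=y\otimes\hat1$, and $\eta_l\in E_l\otimes\ran U$ for $l<d$. Hence $A^*\eta=M_d^*y\otimes\hat1$. This vector is orthogonal to $B^*\eta$, and $\|B^*\eta\|^2=\beta(\eta)^2-\|M_d^*y\|^2$.
\end{proof}

\begin{lemma}\label{tele}
Let $K$ be a Hilbert space and $W:K\otimes L\to L$ a contraction. Let $\eta_0\in\C^n\otimes L$ and $\eta_{l+1}=W^*\eta_l$. For $0\le l\le d$, let $Y_l$ be a self-adjoint operator on $\C^n\otimes K^{\otimes l}$. If $t\ge0$ and $\sum_{i\le l}Y_i\otimes1\le t$ for every $l$, then
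\[
\sum_{l=0}^d\langle\eta_l,Y_l\eta_l\rangle\le t\|\eta_0\|^2 .
\]
\end{lemma}
\begin{proof}
Put $Z_l=t-\sum_{i\le l}Y_i\otimes1\ge0$. The operators $Z_{l-1}^{1/2}$ and $W^*$ act on different factors, so $\|Z_{l-1}^{1/2}\eta_l\|\le\|Z_{l-1}^{1/2}\eta_{l-1}\|$. Therefore, for $l\ge1$,
\[
\langle\eta_l,Y_l\eta_l\rangle\le\langle\eta_{l-1},Z_{l-1}\eta_{l-1}\rangle-\langle\eta_l,Z_l\eta_l\rangle .
\]
Sum over $l$ and add $\langle\eta_0,Y_0\eta_0\rangle=t\|\eta_0\|^2-\langle\eta_0,Z_0\eta_0\rangle$.
\end{proof}

\begin{cor}\label{star}
For every $b\in\mathcal H$,
\[
\|X(b)\|\le\|T\|^{1/2}+\|T'\|^{1/2}\quad\text{and}\quad J^*X(b)X(b)^*J\le T .
\]
Moreover $X(b)(x\otimes\hat1)=JM_dx$ for $x\in\C^n$, so that $\|X(b)\|_2=\|b\|$.
\end{cor}
\begin{proof}
We have $\beta(\eta)^2\le\sum_l\langle\eta_l,(S_l+S_{l-\half})\eta_l\rangle$, where absent levels contribute $0$. This sum is at most $\|T\|\|\eta\|^2$ by Lemma \ref{tele}, and it equals $\langle y,Ty\rangle$ if $\eta=Jy$. In the same way $\beta'(\xi)^2\le\|T'\|\|\xi\|^2$. All the assertions now follow from Lemma \ref{split}.
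\end{proof}

\section{Inequalities}

Consider the algebras
\begin{align*}
\mathcal M_l&=B(E_l),&\mathcal M_{l-\half}&=B(E_{l-1})\otimes L_\infty(\Omega),\\
\mathcal N_l&=B(F_l),&\mathcal N_{l-\half}&=L_\infty(\Omega)\otimes B(F_l).
\end{align*}
The $\mathcal M_\alpha$ increase with $\alpha$, the $\mathcal N_\alpha$ decrease, and $S_\alpha\in\mathcal M_\alpha$, $S'_\alpha\in\mathcal N_\alpha$. For $x\in\mathcal M_\alpha$ and $y\in\mathcal N_\alpha$, define $xby\in\mathcal H$ by $M_\alpha(xby)=xM_\alpha(b)y$. These actions are compatible with the inclusions. For $x\in\mathcal M_\alpha$ and any function $f$,
\begin{equation}\label{swap}
\langle b,xb\rangle=\Tr(S_\alpha x),\qquad f(S_\alpha)b=bf(S'_\alpha).
\end{equation}

We begin with the range $p\le4$. It rests on a trace inequality which can also be deduced from Ando's theorem \cite{A}.

\begin{lemma}\label{ando}
If $S,Z$ are positive matrices and $0<r\le1$, then
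\[
\Tr S(Z+S)^r\le\Tr SZ^r+\Tr S^{1+r}.
\]
\end{lemma}
\begin{proof}
We may assume $r<1$. Then $x^r$ is a positive multiple of $\int_0^\infty(\frac1t-\frac1{t+x})t^r\,dt$. So it suffices to show that for $t>0$ the quantity
\[
\Tr S\big((t+Z)^{-1}-(t+Z+S)^{-1}\big)
\]
is largest when $Z=0$. It equals $\Tr Y^2(1+Y)^{-1}$, where $Y=S^{1/2}(t+Z)^{-1}S^{1/2}$. This is an increasing function of the eigenvalues of $Y$, and $Y\le S/t$.
\end{proof}

\begin{cor}\label{small}
For $2\le p\le4$ we have $\|X(b)\|_p^p\le\sum_\alpha\|M_\alpha\|_p^p$.
\end{cor}
\begin{proof}
The case $p=2$ is clear, so let $p=2+2r$ with $0<r\le1$. The function $x^r$ is operator concave and operator monotone. By Corollary \ref{star},
\[
\|X(b)\|_p^p=\Tr\big(M_d^*J^*(X(b)X(b)^*)^rJM_d\big)\le\Tr(S_dT^r)=\langle b,T^rb\rangle .
\]
Put $Z_\alpha=\sum_{\gamma<\alpha}S_\gamma$. By \eqref{swap} and Lemma \ref{ando}, applied in $\mathcal M_\alpha$,
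\[
\langle b,(Z_\alpha+S_\alpha)^rb\rangle\le\langle b,Z_\alpha^rb\rangle+\|M_\alpha\|_p^p .
\]
Summing over $\alpha$ completes the proof.
\end{proof}

The next lemma describes the truncation. Products over levels are written in increasing order from left to right.

\begin{lemma}\label{trunc}
Let $f_\alpha:[0,\infty)\to[0,1]$, and set
\[
b'=\Big(\prod_\alpha f_\alpha(S_\alpha)\Big)b,\qquad G_\alpha=\prod_{\gamma<\alpha}f_\gamma(S_\gamma),\qquad G'_\alpha=\prod_{\gamma>\alpha}f_\gamma(S'_\gamma).
\]
Then for every $\alpha$,
\begin{equation}\label{both}
M_\alpha(b')=G_\alpha f_\alpha(S_\alpha)M_\alpha G'_\alpha=G_\alpha M_\alpha f_\alpha(S'_\alpha)G'_\alpha ,
\end{equation}
and
\begin{equation}\label{union}
\|b-b'\|^2\le\sum_\alpha\Tr S_\alpha\big(1-f_\alpha(S_\alpha)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $b_\alpha=\big(\prod_{\gamma>\alpha}f_\gamma(S_\gamma)\big)b$. We claim that $b_\alpha=bG'_\alpha$. This is trivial for $\alpha=d$. If it holds for $\alpha$, then $G'_\alpha\in\mathcal N_\alpha$ and \eqref{swap} give $f_\alpha(S_\alpha)b_\alpha=bf_\alpha(S'_\alpha)G'_\alpha$, which is the claim for the preceding level. Since $b'=G_\alpha f_\alpha(S_\alpha)b_\alpha$, we obtain \eqref{both}.

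Let $0\le P\le1$ be an operator on $\mathcal H$. The spectral theorem and convexity give
\[
\|(1-P)x+Py\|^2\le\langle x,(1-P)x\rangle+\langle y,Py\rangle .
\]
With $P=f_\alpha(S_\alpha)$, $x=b$ and $y=b-b_\alpha$, this becomes
\[
\|b-f_\alpha(S_\alpha)b_\alpha\|^2\le\Tr S_\alpha\big(1-f_\alpha(S_\alpha)\big)+\|b-b_\alpha\|^2 .
\]
Iterating proves \eqref{union}.
\end{proof}

The generalized singular values satisfy $\mu_s(Y)\le\|Y'\|+\mu_s(Y-Y')$ \cite{FK}. Hence for $m>0$,
\begin{equation}\label{sv}
\Tr\otimes\tau\big((|Y|-t)_+^m\big)\le\|Y-Y'\|_m^m\qquad\text{whenever }\|Y'\|\le t .
\end{equation}

\begin{lemma}\label{tail}
Let $t_\alpha>0$ and $t=\sum_\alpha t_\alpha$. Then
\[
\Tr\otimes\tau\Big(\big(|X(b)|-\sqrt{8t}\big)_+^4\Big)\le20\sum_\alpha\Tr S_\alpha(S_\alpha-t_\alpha)_+ .
\]
\end{lemma}
\begin{proof}
Put $\mathcal E_\alpha=\Tr S_\alpha(S_\alpha-t_\alpha)_+$ and $\mathcal E=\sum_\alpha\mathcal E_\alpha$. We apply Lemma \ref{trunc} with
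\[
f_\alpha(s)=\min\Big(1,\sqrt{\frac{t+t_\alpha}{t+s}}\Big).
\]
These functions satisfy
\begin{equation}\label{fprop}
sf_\alpha(s)^2\le t_\alpha+t\big(1-f_\alpha(s)^2\big),\qquad1-f_\alpha(s)\le\frac{(s-t_\alpha)_+}{2t}.
\end{equation}

We first bound the norm of $X(b')$. By \eqref{both} and \eqref{fprop},
\[
M_\alpha(b')M_\alpha(b')^*\le G_\alpha f_\alpha(S_\alpha)^2S_\alpha G_\alpha^*\le t_\alpha+t\,G_\alpha\big(1-f_\alpha(S_\alpha)^2\big)G_\alpha^* .
\]
The operators $G_\alpha(1-f_\alpha(S_\alpha)^2)G_\alpha^*$ form a telescoping sum, which is at most $1$. So the operator $T$ attached to $b'$ is at most $2t$. The second expression in \eqref{both} gives the same bound for $T'$. By Corollary \ref{star}, $\|X(b')\|\le\sqrt{8t}$.

Now let $b''=b-b'$. By \eqref{union} and \eqref{fprop}, $\|b''\|^2\le\mathcal E/2t$. Fix $\alpha$ and let $\phi(x)=(x^2-4t_\alpha)_+^2$ for $x\ge0$. Since $\phi$ is convex and nondecreasing, the function $Z\mapsto\Tr\phi(|Z|)$ is convex and does not increase when $Z$ is multiplied by contractions. By \eqref{both}, $M_\alpha(b'')$ is the difference between $M_\alpha$ and such a multiple of $M_\alpha$. Therefore
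\[
\Tr\phi(|M_\alpha(b'')|)\le\Tr\phi(2|M_\alpha|)=16\Tr(S_\alpha-t_\alpha)_+^2\le16\,\mathcal E_\alpha .
\]
Since $x^4\le\phi(x)+8t_\alpha x^2$, we get $\|M_\alpha(b'')\|_4^4\le16\,\mathcal E_\alpha+8t_\alpha\|b''\|^2$. By Corollary \ref{small},
\[
\|X(b'')\|_4^4\le16\,\mathcal E+8t\|b''\|^2\le20\,\mathcal E .
\]
The lemma follows from \eqref{sv}.
\end{proof}

\begin{cor}\label{large}
For $4<p\le\infty$ and $\frac1q=\frac12-\frac1p$,
\[
\|X(b)\|_p\le4\Big(\sum_\alpha\|M_\alpha\|_p^q\Big)^{1/q}.
\]
\end{cor}
\begin{proof}
For $p=\infty$ this follows from Corollary \ref{star}. Let $p=2+2r$ with $1<r<\infty$, so that $q=p/r$. Assume $b\ne0$, and put $\Sigma=\sum_\alpha\|M_\alpha\|_p^q$ and $w_\alpha=\|M_\alpha\|_p^q/\Sigma$.

Apply Lemma \ref{tail} with $t_\alpha=w_\alpha t$, multiply by $t^{r-2}$, and integrate over $t>0$. The two scalar integrals involved are
\begin{align*}
\int_0^\infty t^{r-2}\big(x-\sqrt{8t}\big)_+^4\,dt&=\frac{48\cdot8^{1-r}\,x^p}{p(p-1)(p-2)(p-3)(p-4)},\\
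\int_0^\infty t^{r-2}s(s-wt)_+\,dt&=\frac{4\,w^{1-r}s^{r+1}}{(p-2)(p-4)} .
\end{align*}
Since $\sum_\alpha w_\alpha^{1-r}\|M_\alpha\|_p^p=\Sigma^r$, we obtain
\[
\|X(b)\|_p^p\le\frac5{192}\,p(p-1)(p-3)\,8^{p/2}\,\Sigma^r .
\]
Finally $p^32^{-p/2}\le(6/(e\log2))^3<192/5$, so the right-hand side is at most $4^p\Sigma^r$.
\end{proof}

\section{Main results}

From now on $M_l$ again denotes the matrix of the introduction. We will pass between circular operators and other $\mathscr R$-diagonal operators in the following way.

Let $X$ be built on circular operators. Form $X_N$ by replacing each $c_j$ by $N^{-1/2}\sum_{i\le N}c'_{j,i}$, where the $c'_{j,i}$ are $*$-free copies of a fixed normalized $\mathscr R$-diagonal operator. This does not change the nonzero singular values of the $M_l$. By the free central limit theorem, the moments of $X_N^*X_N$ converge to those of $X^*X$. Hence
\begin{equation}\label{clt}
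\|X\|_p\le\liminf_N\|X_N\|_p\qquad(2\le p\le\infty).
\end{equation}
For Theorems \ref{sharp} and \ref{main}, upper bounds for Haar unitaries therefore hold for circular operators. Likewise, lower bounds for circular operators hold for every identically distributed family.

\subsection{Holomorphic setting}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Apply Corollaries \ref{small} and \ref{large} to the function associated with $a$. For Haar unitaries there are only integer levels, and we get the constants $1$ and $4$. The circular case follows from \eqref{clt}. In general, \eqref{levels} shows that the other levels cost a factor at most $(1+K_p^q)^{1/q}\le\sqrt2K_p$. It remains to note that $4\sqrt2<6$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{sharp}]
By \eqref{clt} we may assume that the $c_j$ are Haar unitaries. Write $Q=Q^+=UU^*$ and $Q^\perp=1-Q\ge VV^*$. Lemma \ref{split} gives
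\[
\langle\eta,X\xi\rangle=\sum_{l=0}^d\Big(\langle Q\eta_l,M_lQ\xi_l\rangle+\langle Q^\perp\eta_l,M_lQ^\perp\xi_l\rangle\Big).
\]
Put $\eta_{d+1}=U^*\eta_d$ and $\xi_{-1}=V^*\xi_0$. Then $\|Q\eta_l\|=\|\eta_{l+1}\|$ and $\|Q^\perp\xi_l\|\ge\|\xi_{l-1}\|$.

Fix $t>0$, let $\gamma_l=\|M_l\|^2$, and set
\[
\Gamma=\frac1t\prod_{i=0}^d(1+t\gamma_i),\qquad x_l=\prod_{i<l}(1+t\gamma_i)^{-1},\qquad y_l=\Gamma\prod_{i>l}(1+t\gamma_i)^{-1}.
\]
These numbers satisfy $(x_l-x_{l+1})y_l=x_l(y_l-y_{l-1})=\gamma_l$. So twice the modulus of the $l$-th term in the sum is at most
\begin{multline*}
(x_l-x_{l+1})\|Q\eta_l\|^2+y_l\|Q\xi_l\|^2+x_l\|Q^\perp\eta_l\|^2+(y_l-y_{l-1})\|Q^\perp\xi_l\|^2\\
\le x_l\|\eta_l\|^2-x_{l+1}\|\eta_{l+1}\|^2+y_l\|\xi_l\|^2-y_{l-1}\|\xi_{l-1}\|^2 .
\end{multline*}
Summing over $l$ gives $2|\langle\eta,X\xi\rangle|\le\|\eta\|^2+\Gamma\|\xi\|^2$ for all $\xi$ and $\eta$. Hence $\|X\|^2\le\Gamma$.

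For the second inequality take $t=(1+1/d)/\sum_l\gamma_l$, and apply the arithmetic-geometric mean inequality to the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
Let $b$ be the function associated with $a$. Write $R=\sum_lY_l\otimes1$, where $Y_0=M_0M_0^*$ and
\[
Y_l=M_lM_l^*+\sum_j\kappa_jM_{l,j}M_{l,j}^*\otimes e_{jj}\qquad(1\le l\le d).
\]
The partial sum $\sum_{i\le l}Y_i\otimes1$ is the compression of $R$ obtained by fixing the last $d-l$ indices at the unused value $j_0$. It is therefore at most $\|R\|$.

\emph{Upper bound.} Define the contraction $\tilde U:\ell^2(I)\otimes L\to L$ by $\tilde U(e_j\otimes w)=U_{h_j}w$. Let $\tilde\eta_0=\eta$ and $\tilde\eta_l=\tilde U^*\tilde\eta_{l-1}$. The components of $\tilde\eta_l$ with respect to its last index are $\tilde\eta_{l,j}=U_{h_j}^*\tilde\eta_{l-1}$.

The component of $U^*\tilde\eta_{l-1}$ along $\K_j$ can be written as $h_j\otimes\tilde\eta_{l,j}+\zeta_{l,j}$, with $\zeta_{l,j}$ orthogonal to $h_j$ in the factor $\K_j$. Since $U^*$ is a contraction,
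\begin{equation}\label{zeta}
\sum_{l,j}\|\zeta_{l,j}\|^2\le\sum_{l=1}^d\big(\|\tilde\eta_{l-1}\|^2-\|\tilde\eta_l\|^2\big)\le\|\eta\|^2 .
\end{equation}

We now estimate the terms of $\beta(\eta)^2$. One of them is $\|M_d^*\tilde\eta_d\|^2$. Let $1\le l\le d$. The matrix $M_{l-1}$ is the row $(M_{l,j})_j$, and $U_{h_j}^*=U_{h_j}^*Q_j^+$. The description of the initial projection of $V^{(d-l+1)}$ therefore gives
\begin{align}
\|V^{(d-l+1)}M_{l-1}(b)^*\eta_{l-1}\|^2&=\|M_{l-1}^*\tilde\eta_{l-1}\|^2-\sum_j\|M_{l,j}^*Q_j^+\tilde\eta_{l-1}\|^2\notag\\
&\le\|M_{l-1}^*\tilde\eta_{l-1}\|^2-\sum_j\|M_{l,j}^*\tilde\eta_{l,j}\|^2 .\label{e1}
\end{align}
For the remaining terms, let $\Pi h_j$ denote multiplication by $h_j$ followed by $\Pi$. Then
\begin{equation}\label{e2}
\|V_\circ M_{l-\half}(b)^*\eta_l\|^2\le\sum_j\big\|(M_{l,j}^*\otimes\Pi h_j)(h_j\otimes\tilde\eta_{l,j}+\zeta_{l,j})\big\|^2 .
\end{equation}
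We have $\|\Pi(h_j^2)\|_2^2=\kappa_j+1$ and $\|M_{l,j}^*\otimes\Pi h_j\|\le D$. By Minkowski's inequality, \eqref{zeta} and Lemma \ref{tele},
\[
\beta(\eta)\le\Big(\sum_{l=0}^d\langle\tilde\eta_l,Y_l\tilde\eta_l\rangle\Big)^{1/2}+D\|\eta\|\le\big(\|R\|^{1/2}+D\big)\|\eta\| .
\]
Exchanging $(U,U_\circ,Q^+)$ with $(V,V_\circ,Q^-)$ and reversing the order of the indices gives $\beta'(\xi)\le(\|C\|^{1/2}+D)\|\xi\|$. The upper bound follows from Lemma \ref{split}. For Haar unitaries all the $\zeta_{l,j}$ vanish, so $D$ does not appear.

\emph{Lower bounds.} Take $\eta=\sum_ky_k\otimes c_{k_1}\cdots c_{k_d}\hat1\in\ran J$, where $y=(y_k)\in\C^n\otimes\ell^2(I)^{\otimes d}$. Then $\|\eta\|=\|y\|$, all the $\zeta_{l,j}$ vanish, and \eqref{e1} and \eqref{e2} are equalities. By Lemma \ref{split},
\[
\|X^*\eta\|^2=\beta(\eta)^2=\langle y,Ry\rangle .
\]
Thus $0\le R\le\|X\|^2$. Applying this to $X^*$ gives $0\le C\le\|X\|^2$.

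Finally fix $l$ and $j$, and take $\eta=J(y\otimes f\otimes h_{j_0}^{\otimes(d-l)})$. Here $f\in\K_j$ and $y\in\C^n\otimes\ell^2(I)^{\otimes(l-1)}$ are unit vectors, and $y$ is embedded in $E_{l-1}$ by $e_i\mapsto h_i$. Keeping only the levels $l$ and $l-\half$ in $\beta(\eta)^2$, we get
\[
\|X\|^2\ge\Big(\Big|\int h_jf\,d\mu_j\Big|^2+\|\Pi(h_jf)\|_2^2\Big)\|M_{l,j}^*y\|^2=\|h_jf\|_2^2\,\|M_{l,j}^*y\|^2 .
\]
The supremum over $f$ and $y$ gives $\|X\|\ge D$.
\end{proof}

\subsection{Non-holomorphic setting}

\begin{proof}[Proof of Theorem \ref{nonhol}]
We use the notation of Section \ref{defs}, with $\Omega$ replaced by the disjoint union of one copy $\Omega_\sigma$ of $\Omega_j$ for each $\sigma=(j,\varepsilon)$. All the levels $0,\half,\dots,d$ are kept. For $f\in L_2(\Omega_\sigma)$ set
\begin{align*}
c(f)&=u_jf,&Q_\sigma&=Q_j^+,&\hat U_f&=U_f,&\hat V_f&=V_f&&\text{if }\varepsilon=1,\\
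c(f)&=fu_j^*,&Q_\sigma&=Q_j^-,&\hat U_f&=V_f,&\hat V_f&=U_f&&\text{if }\varepsilon=*.
\end{align*}
Lemma \ref{letter} and its adjoint give
\begin{equation}\label{three}
c(f)=\hat U_f+\hat V_{\bar f}^*+Q_\sigma c(f)Q_{\bar\sigma}.
\end{equation}
The maps $\hat U,\hat V:\K\otimes L\to L$ are contractions, and $\hat U_f=Q_\sigma\hat U_f$, $\hat V_f=Q_{\bar\sigma}\hat V_f$.

In the self-adjoint case we instead take the free product of the algebras $L_\infty(\{\pm1\}\times\Omega_j)$, with $c_j=\epsilon_jh_j$ for uniform signs $\epsilon_j$. Let $Q_j$ be the projection onto the words that begin in the $j$-th algebra. Put $c(f)=\epsilon_jf$ and $\hat U_f=\hat V_f=c(f)(1-Q_j)$. Then \eqref{three} and the properties following it hold again, and the rest of the proof is the same in both cases.

Call $b$ \emph{reduced} if it vanishes on $\Omega_{\sigma_1}\times\dots\times\Omega_{\sigma_d}$ whenever $\sigma_{i+1}=\bar\sigma_i$ for some $i$. For such $b$ we expand as in Lemma \ref{split} and obtain the decomposition of \cite{Bu,RX}:
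\[
X(b)=\sum_{l=0}^d\hat U^{(l)}M_l(b)\hat V^{(d-l)*}+\sum_{l=1}^d\hat U^{(l-1)}\Big(\sum_\sigma Q_\sigma Z_{l,\sigma}Q_{\bar\sigma}\Big)\hat V^{(d-l)*}.
\]
Here $Z_{l,\sigma}$ is the restriction of $M_{l-\half}(b)$ to $\Omega_\sigma$, multiplied by a unitary. Hence
\[
\|X(b)\|\le\sum_\alpha\|M_\alpha(b)\|,\qquad\|X(b)\|_2\le\|b\| .
\]
Together with \eqref{levels}, this settles $p=\infty$ and $p=2$.

Let $P$ be the orthogonal projection onto the reduced functions. We claim that $\|M_\alpha(Pb)\|\le2\|M_\alpha(b)\|$ for every $b$. Indeed, imposing $\sigma_{i+1}\ne\bar\sigma_i$ multiplies $M_\alpha(b)$ by a projection on one side, unless $\alpha=i$. In that case it subtracts a block-diagonal part.

Now let $2<p<\infty$, and let $b\neq0$ be associated with $a$. Put $\Sigma=\sum_\alpha\|M_\alpha(b)\|_p^{p'}$ and $w_\alpha=\|M_\alpha(b)\|_p^{p'}/\Sigma$. For $t>0$, apply Lemma \ref{trunc} with $f_\alpha$ the indicator function of $[0,w_\alpha^2t^2]$. Then $\|M_\alpha(b')\|\le w_\alpha t$, so that $\|X(Pb')\|\le2t$. Also $\|X(b)-X(Pb')\|_2\le\|b-b'\|$. By \eqref{sv} and \eqref{union},
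\[
\Tr\otimes\tau\big((|X(b)|-2t)_+^2\big)\le\sum_\alpha\Tr\big(S_\alpha1_{(w_\alpha^2t^2,\infty)}(S_\alpha)\big).
\]
Multiplying by $t^{p-3}$ and integrating over $t>0$ gives
\[
\|X(b)\|_p^p\le2^p\,\frac{p(p-1)}8\sum_\alpha w_\alpha^{2-p}\|M_\alpha(b)\|_p^p\le3^p\,\Sigma^{p-1}.
\]
By \eqref{levels}, $\Sigma^{1/p'}\le2K_p(\sum_l\|M_l\|_p^{p'})^{1/p'}$, which completes the proof.
\end{proof}

\subsection{Lower bounds}
It remains to prove the optimality statements in Theorems \ref{sharp} and \ref{main}. By \eqref{clt} we may assume that the $c_j$ are circular.

Choose integers $n_0,\dots,n_d\ge1$ and a number $\theta>0$. Let $C_l$ be an $n_{l-1}\times n_l$ matrix for $1\le l\le d$, all the entries of $C_1,\dots,C_d$ being distinct $c_j$'s. Consider
\begin{equation}\label{example}
X=\theta\,C_1\cdots C_d,
\end{equation}
padded with zeros to make it square. Put $\rho=\theta^2n_0\cdots n_d$ and $\gamma_l=\rho/n_l$.

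The nonzero entries of $M_l$ form $n_l$ constant blocks, one for each value of the index shared by $C_l$ and $C_{l+1}$ (the outer index if $l=0$ or $d$). So $M_l$ has $n_l$ nonzero singular values, all equal to $\gamma_l^{1/2}$, and
\[
\|M_l\|_p=\rho^{1/2}n_l^{1/p-1/2}.
\]
For $p>2$, the vectors $(\|M_l\|_p)_l$ obtained in this way are dense in $(0,\infty)^{d+1}$. The moments of $X$ are the multivariate Fuss--Narayana polynomials of \cite{LS}. We recall the computation.

\begin{lemma}\label{moments}
For $X$ as in \eqref{example}, the series $\psi(z)=\rho^{-1}\sum_{m\ge1}\|X\|_{2m}^{2m}z^m$ satisfies
\[
\psi=z\prod_{l=0}^d(1+\gamma_l\psi).
\]
In particular $\|X\|_2^2=\rho$ and $\|X\|_4^4=\rho\sum_l\gamma_l$.
\end{lemma}
\begin{proof}
Let $X_0=\theta1_{n_0}$ and $X_l=X_{l-1}C_l$. Let $\chi_l$ be the inverse, under composition, of the series $\sum_{m\ge1}\|X_l\|_{2m}^{2m}z^m$. Then $\chi_0(y)=\theta^{-2}y/(n_0+y)$.

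For the normalized trace, $C_lC_l^*$ is free from $X_{l-1}^*X_{l-1}$. It is a free Poisson element with $S$-transform $w\mapsto1/(n_l+n_{l-1}w)$. The multiplicativity of the $S$-transform \cite[Lecture 18]{NS} gives $\chi_l(y)=\chi_{l-1}(y)/(n_l+y)$. Hence $\chi_d(y)=\theta^{-2}y/\prod_l(n_l+y)$, and it remains to substitute $y=\rho\psi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
For $0<z<\|X\|^{-2}$ the series $\psi(z)$ converges to a positive number. By Lemma \ref{moments},
\[
\frac1z\ge\inf_{t>0}\frac1t\prod_l(1+t\gamma_l).
\]
Letting $z$ increase to $\|X\|^{-2}$ shows that the first inequality of the theorem is an equality for \eqref{example}. The infimum is monotone and homogeneous in $(\gamma_l)$, hence continuous, and the formula for the supremum follows by density. When all the $m_l$ equal $1$, the infimum is $(d+1)(1+1/d)^d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
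Let $4\le p<\infty$ and $r=p/2-1\ge1$. For $X$ as in \eqref{example}, H\"older's inequality and Lemma \ref{moments} give
\[
\|X\|_p^p\ge\|X\|_2^2\Big(\frac{\|X\|_4^4}{\|X\|_2^2}\Big)^r=\rho\Big(\sum_l\gamma_l\Big)^r=\Big(\sum_l\|M_l\|_p^q\Big)^{p/q}.
\]
For $p=\infty$ we have $\|X\|^2\ge\|X\|_4^4/\|X\|_2^2=\sum_l\|M_l\|^2$. In both cases we conclude by density.

Let $2<p<4$, so that $q=p$. For each $i\in\{0,\dots,d\}$, let $X^{(i)}$ be as in \eqref{example}, with $\rho=m_i^2$, $n_i=1$ and $n_l=N$ for $l\ne i$. For this polynomial $\|M_i\|_p=m_i$, and $\|M_l\|_p\to0$ as $N\to\infty$ when $l\neq i$. Theorem \ref{sharp} gives $\|X^{(i)}\|\le m_i+o(1)$. Therefore
\[
\|X^{(i)}\|_p^p\ge\|X^{(i)}\|_4^4\,\|X^{(i)}\|^{p-4}\ge m_i^p-o(1).
\]
The direct sum $X=\bigoplus_iX^{(i)}$ satisfies $\|M_l\|_p\to m_l$ for every $l$, and $\liminf\|X\|_p^p\ge\sum_lm_l^p$. Multiplying $X$ by a scalar close to $1$ completes the proof.
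\end{proof}

\end{document}
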